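\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Wl}{W^u_{\rm loc}}

\begin{document}

\title{\bf A short proof of the entropy characterization\\
of SRB measures for Banach space mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
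\maketitle

\begin{abstract}
Blumenthal and Young showed that, for a class of $C^2$ mappings of Banach spaces, an
invariant measure is an SRB measure exactly when its entropy equals the sum of its positive
Lyapunov exponents. We give a short proof of this result. Apart from the Multiplicative
Ergodic Theorem it uses only textbook facts; it needs no Lyapunov charts, graph transforms or
continuous stacks of unstable manifolds. The same proof covers measures with zero exponents,
and it replaces the assumption of finite box-counting dimension by finiteness of the entropy.
\end{abstract}

\tableofcontents

\vskip .4in

The entropy of a smooth dynamical system is at most the sum of its positive Lyapunov
exponents \cite{R1}, and the invariant measures that attain this bound are those that are
smooth along unstable manifolds, the SRB measures. For diffeomorphisms of compact manifolds
this is the work of Ledrappier, Strelcyn and Young \cite{LS,Led,LY}. Li and Shu \cite{LiShu}
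treated Hilbert spaces. Blumenthal and Young \cite{BY} proved it for hyperbolic measures of
Banach space mappings, a setting that includes time-$t$ maps of many dissipative parabolic
PDEs. Luo and Zhao \cite{LZ} extended their method to random systems. They allow zero
exponents in the implication from the SRB property to the formula, but not in the converse.

In these proofs the final entropy computation is brief, and nearly all the labor goes into
preparing for it. The purpose of this paper is to show that most of the preparation can be
avoided.

\bigskip\noindent
{\it What makes the proof shorter}

\smallskip
There are four changes, each of which removes a part of the argument in \cite{BY}.

First, any volume in the Lebesgue class will serve. We use one that is a supremum of ordinary
determinants. Its Lipschitz regularity, which for the volume of \cite{BY} is the main result
of a section, is then immediate.

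Second, all hyperbolic estimates come from one variation of constants formula in the original
norm. This replaces the adapted norms and the forward and backward graph transforms.

Third, we regard a point as its backward orbit and measure distance by
$\sup_{n\ge0}e^{\kappa n}|f^{-n}y-f^{-n}z|$. For this distance $f^{-1}$ is a uniform
contraction, and a partition subordinate to the unstable manifolds can be built from the
triangle inequality. We never need $E^u$ or the local unstable manifolds to vary continuously
from leaf to leaf, and the difficulties caused by the discontinuity of $f^{-1}$ do not arise.

Fourth, we show by the chain rule that this partition carries all the entropy. The argument
does not distinguish zero exponents from negative ones, and it needs finite dimension only
for some set of positive measure, which always exists. Both directions of the theorem then
follow from one identity, without Ruelle's inequality as an input.

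\bigskip\noindent
{\it Ideas taken from earlier work}

\smallskip
The plan of using an increasing partition, and the choice of a radius with thin boundary,
are from \cite{LS}. The convexity argument in Sect.~6.2 is Ledrappier's \cite{Led}, and the
return-time partition in Sect.~6.3 is Ma\~n\'e's \cite{M1}. Our volume is the one known in
Finsler geometry as the Benson or mass$^*$ volume \cite{AT}; similar suprema appear in
\cite{GQ}. Unstable manifolds are obtained by Perron's method, as in \cite{Pe,LL}, and their
description by weighted distances between orbits is as in \cite{R2}. Lemma~\ref{dim} is a
crude form of dimension estimates in \cite{M2,Th}.

That an exponentially fine cut costs little entropy is the idea behind the treatment of zero
exponents in \cite{LY}. The work closest to our Sect.~6.3 is that of Tong \cite{To}, on $C^1$
diffeomorphisms with a dominated splitting. There the maximal inequalities of \cite{LY} are
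replaced by a comparison of conditional information inside shrinking transverse cells, built
from fake foliations and H\"older holonomies. Our cells are simply sets of small diameter, and
no transverse coordinates are needed.

\bigskip
Section 1 states the results. Sections 2 and 3 collect the linear facts we use, Section 4
constructs the unstable manifolds, and Section 5 the partition. The theorems are proved in
Section 6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of Results}

Let $(\Bc,|\cdot|)$ be a real Banach space, not necessarily separable. We keep the labels
used in \cite{BY}.

\medskip\noindent
{\bf Setting.} A map $f:\Bc\to\Bc$ and an invariant Borel probability $\mu$, not necessarily
ergodic, are given. We assume throughout:
\begin{itemize}
\item[(H1)] $f$ is injective and $C^2$ in the sense of Fr\'echet, and every $df_x$ is injective.
\item[(H2)] $\mu$ is carried by a compact set $\As$ with $f(\As)=\As$.
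\item[(H3)] $\lim_{n\to\infty}\frac1n\log|df^n_x|_\alpha<0$ for $\mu$-a.e.\ $x$. Here
$|T|_\alpha$ is the infimum of those $r$ for which finitely many balls of radius $r$ cover the
image of the unit ball under $T$.
\end{itemize}

\noindent
{\bf Two further assumptions made in \cite{BY}.}
\begin{itemize}
\item[(H4)] No Lyapunov exponent is zero.
\item[(H5)] The box-counting dimension of $\As$ is finite.
\end{itemize}

Let $\Xc$ be the set of points that have preimages of all orders. For $y\in\Xc$ and $n\in\Z$
we write $y_n=f^ny$; this is unambiguous by (H1). The {\it unstable manifold} of $x$ is
\[
W^u(x)=\Big\{y\in\Xc:\ \limsup_{n\to\infty}\tfrac1n\log|y_{-n}-x_{-n}|<0\Big\}.
\]
We will see that for a.e.\ $x$ it is the usual union of forward images of finite dimensional
local graphs. We call $\mu$ an {\it SRB measure} if it has a positive exponent a.e.\ and its
conditional measures on unstable manifolds are absolutely continuous with respect to the
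Lebesgue class. The formal definition is recalled in Sect.~6.1.

Let $\lambda_1(x)>\lambda_2(x)>\cdots$ be the Lyapunov exponents, $m_i(x)$ their
multiplicities, and $\chi(x)=\sum_im_i(x)\lambda_i^+(x)$.

\begin{mainthm}
Under {\rm(H1)--(H3)}, every SRB measure satisfies
\begin{equation}\label{formula}
h_\mu(f)=\int\chi\,d\mu .
\end{equation}
\end{mainthm}

\begin{mainthm}
Under {\rm(H1)--(H3)}, suppose that $\lambda_1>0$ a.e., that \eqref{formula} holds, and that
$h_\mu(f)<\infty$. Then $\mu$ is an SRB measure.
\end{mainthm}

The entropy is finite under (H5), because the topological entropy of a Lipschitz map is at
most the box-counting dimension times $\log^+$ of the Lipschitz constant. So these statements
contain Theorems 1 and 2 of \cite{BY}, which assume (H1)--(H4) and (H1)--(H5) respectively.

\medskip\noindent
{\bf Conventions.} Fix $r_0\in(0,1)$ and $M\ge1$ such that $\|df\|,\|d^2f\|\le M$ on the
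$r_0$-neighborhood of $\As$ and $f|_\As$ is $M$-Lipschitz. Note that $f|_\As$ is a
homeomorphism. A map into a metric space is called {\it measurable} if it is an a.e.\ limit of
simple functions; on $\As$ this is the $\mu$-continuity of \cite{BY}. Such maps have
essentially separable range, and continuous operations and a.e.\ limits preserve
measurability. Invariant null sets are discarded without comment. For measurable partitions
and conditional entropy we follow \cite{Ro}, and $\alpha\le\beta$ means that $\beta$ is finer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volumes on Finite Dimensional Submanifolds}

Give $\R^m$ the maximum norm. For a linear map $T:\R^m\to\Bc$, let
\[
\vol(T)=\sup\{|\det(\Phi T)|:\ \Phi:\Bc\to\R^m\text{ linear},\ \|\Phi\|\le1\}.
\]

\begin{lem}\label{vol}
{\rm(a)} $\vol(TA)=\vol(T)|\det A|$ for every $m\times m$ matrix $A$.
{\rm(b)} $\vol$ is Lipschitz on bounded sets.
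{\rm(c)} If $a>0$ and $|Tu|\ge a|u|$ for all $u$, then $\vol(T)\ge a^m$.
\end{lem}

\begin{proof}
(a) is clear. For (b), the functions $T\mapsto|\det(\Phi T)|$ have a common Lipschitz constant
on each bounded set. For (c), extend each coordinate of $aT^{-1}$ by the Hahn--Banach theorem
to get $\Phi$ with $\|\Phi\|\le1$ and $\Phi T=a\,{\rm Id}$.
\end{proof}

On an injectively immersed $m$-dimensional $C^1$ manifold $W\subset\Bc$, define a measure by
$\nu(\psi E)=\int_E\vol(d\psi_u)\,du$ for local parametrizations $\psi$. By the lemma, $\nu$
is independent of $\psi$ and lies in the Lebesgue class. If $T$ maps $\R^m$ onto $T_zW$, then
\[
J(z)=\vol(df_zT)/\vol(T)
\]
is independent of $T$. It is positive and continuous on $W$, and $\nu(fE)=\int_EJ\,d\nu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences of the Multiplicative Ergodic Theorem}

\subsection{The theorem and an ergodic lemma}

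We use Thieullen's theorem, with all nonpositive exponents grouped together.

\begin{thm}[\cite{Th}]\label{met}
For a.e.\ $x$ there is a splitting $\Bc=E^u_x\oplus E^{cs}_x$ into closed subspaces with the
following properties.
\begin{itemize}
\item[(a)] $E^u_x$ is a finite direct sum of spaces $E_i(x)$, of finite dimension $m_i(x)$,
with $df_xE_i(x)=E_i(fx)$. For $0\ne v\in E_i(x)$, we have
$\frac1n\log|df^n_xv|\to\lambda_i(x)>0$ as $n\to\pm\infty$.
\item[(b)] $df_xE^{cs}_x\subset E^{cs}_{fx}$ and
$\limsup_{n\to\infty}\frac1n\log\|df^n_x|_{E^{cs}_x}\|\le0$.
\item[(c)] The projection $\pi_x$ onto $E^u_x$ along $E^{cs}_x$ is measurable for the operator
norm, and $\frac1n\log\|\pi_{x_n}\|\to0$ as $n\to\pm\infty$.
\end{itemize}
The functions $\lambda_i$ and $m_i$ are measurable and invariant.
\end{thm}

Negative powers of $df$ are applied only to vectors in $E^u$. Measurability is often stated
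for the subspaces, in the gap topology; the projections depend continuously on them.
The next lemma is classical (see \cite{LS}).

\begin{lem}\label{cob}
Let $\phi$ be measurable and real valued, and let $g=\phi\circ f-\phi$. If $g^+$ or $g^-$ is
integrable, then $g$ is integrable, $\int g\,d\mu=0$, and $\phi(x_n)/n\to0$ a.e.\ as
$n\to\pm\infty$.
\end{lem}

\begin{proof}
Truncate $\phi$ at $\pm t$, and let $g_t$ be the corresponding difference. Then $g_t\to g$,
$g_t^\pm\le g^\pm$ and $\int g_t^+=\int g_t^-$. Fatou's lemma shows that $g$ is integrable, and
dominated convergence gives $\int g=0$. By Birkhoff's theorem $\phi(x_n)/n$ converges a.e.\ in
each time direction, and it tends to $0$ in measure.
\end{proof}

\subsection{Volume growth and uniformity estimates}

{\it Until Sect.~6.4 we assume that $\dim E^u_x=m\ge1$ is constant and that all positive
exponents exceed $2\kappa$, for some constant $\kappa>0$.}

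\smallskip
By Auerbach's lemma, each $E^u_z$ is the image of a linear map $L$ with $|u|\le|Lu|\le m|u|$.
If $\|\pi_x-\pi_z\|\le1/(2m)$, then $\|\pi_xL-L\|\le\frac12$. Using countably many $z$, we
obtain measurable isomorphisms
\[
L_x:\R^m\to E^u_x\qquad\text{with}\qquad\tfrac12|u|\le|L_xu|\le2m|u|.
\]
Let $J(x)=\vol(df_xL_x)/\vol(L_x)$.

\begin{lem}\label{growth}
The functions $\log J$ and $\log^+\|(df_x|_{E^u_x})^{-1}\|$ are integrable, and
$\int\log J\,d\mu=\int\chi\,d\mu$.
\end{lem}

\begin{proof}
The matrices $A(x)=L_{fx}^{-1}df_xL_x$ are bounded and form a cocycle whose exponents are the
positive $\lambda_i$, with multiplicities $m_i$. By Oseledets' theorem for matrices \cite{R2},
the Birkhoff averages of $\log|\det A|$ tend to $\chi\ge0$. This function is bounded above, so
it is integrable, with integral $\int\chi$. Now use $\|A^{-1}\|\le{\rm const}/|\det A|$ and
$J(x)=|\det A(x)|\vol(L_{fx})/\vol(L_x)$, noting that $\log\vol(L_x)$ is bounded.
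\end{proof}

From now on $\delta$ ranges over $\{\kappa/4,\kappa/5,\dots\}$.

\begin{lem}\label{ell}
For each $\delta$ there is a measurable $\ell_\delta\ge1$ such that
$\ell_\delta(f^{\pm1}x)\le e^\delta\ell_\delta(x)$ and, for $n\ge0$,
\[
\|df^n_x(1-\pi_x)\|\le\ell_\delta(x)e^{\delta n},\qquad
\|df^{-n}_x\pi_x\|\le\ell_\delta(x)e^{-2\kappa n}.
\]
\end{lem}

\begin{proof}
Let $C^s(x)$ and $C^u(x)$ be the least numbers $\ge1$ such that, for all $n\ge0$,
$\|df^n_x|_{E^{cs}_x}\|\le C^s(x)e^{\delta n}$ and
$\|df^{-n}_x|_{E^u_x}\|\le C^u(x)e^{-2\kappa n}$. Then
\[
C^s(x)\le MC^s(fx),\qquad
C^u(fx)\le\max\{1,e^{2\kappa}\|(df_x|_{E^u_x})^{-1}\|\}\,C^u(x).
\]
By Lemmas \ref{cob} and \ref{growth}, both grow subexponentially along orbits, as does
$\|\pi_x\|$. Take
$\ell_\delta(x)=\sup_{k\in\Z}e^{-\delta|k|}\big(C^s(x_k)+C^u(x_k)\big)(1+\|\pi_{x_k}\|)$.
\end{proof}

\subsection{A set of finite dimension}

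Under (H5) the next lemma is trivial.

\begin{lem}\label{dim}
Some Borel set of positive measure has finite upper box-counting dimension.
\end{lem}

\begin{proof}
By (H3) and Kingman's theorem there are an iterate $g=f^N$ and $\epsilon>0$ with
$\int\log(2|dg_x|_\alpha+6\epsilon)\,d\mu<0$. Partition $\As$ into Borel sets
$F_1,\dots,F_I$, each contained in a ball about some $z_i$ on which
$\|dg-dg_{z_i}\|\le\epsilon$. Put $a=2|dg_{z_i}|_\alpha+4\epsilon$ on $F_i$, so that
$\int\log a\,d\mu<0$.

Choose $q$ such that each $dg_{z_i}$ maps the unit ball into $q$ balls of radius
$|dg_{z_i}|_\alpha+\epsilon$. By the mean value theorem, $g$ maps a subset of $F_i$ of diameter
$\le t$ onto a union of $q$ sets of diameter $\le at$. By induction, the points $x$ with a
given itinerary of $g^{-n}x,\dots,g^{-1}x$ through the $F_i$ form a union of $q^n$ sets of
diameter at most $\diam\As\cdot\prod_{j=1}^na(g^{-j}x)$.

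By Birkhoff's theorem there are $\gamma>0$, $n_0$ and a set of positive measure on which this
product is at most $e^{-\gamma n}$ for all $n\ge n_0$. For these $n$, that set is covered by
$(qI)^n$ sets of diameter at most $e^{-\gamma n}\diam\As$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparation I: Unstable Manifolds}

\subsection{Orbits that stay close}

Fix a typical $x$, and put
\[
R_k(v)=f(x_k+v)-x_{k+1}-df_{x_k}v,\qquad
G(n,k)=\begin{cases}df^{n-k}_{x_k}(1-\pi_{x_k}),&n\ge k,\\
-df^{n-k}_{x_k}\pi_{x_k},&n<k.\end{cases}
\]
On $\{|v|<r_0\}$ the derivative of $R_k$ is $M$-Lipschitz and vanishes at $0$. If
$y_k=x_k+v_k$, $a\le k\le0$, is an orbit segment, then $v_{k+1}=df_{x_k}v_k+R_k(v_k)$. Solving
for the $E^{cs}$ component forward from time $a$, and for the $E^u$ component backward from
time $0$, gives
\begin{equation}\label{vc}
v_n=df^n_x\pi_xv_0+G(n,a)v_a+\sum_{k=a}^{-1}G(n,k+1)R_k(v_k),\qquad a\le n\le0.
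\end{equation}

Define $\rho_\delta=c_\delta/\ell_\delta$, where $c_\delta\in(0,r_0)$ is a constant so small
that
\begin{equation}\label{kernel}
\sum_{k\in\Z}\|G(n,k+1)\|\,M\rho_\delta(x_k)\,e^{\theta k}\le\tfrac12e^{\theta n}
\qquad\text{for all $n$ and all }\theta\in[2\delta,\kappa].
\end{equation}
Such a constant exists because, by Lemma~\ref{ell}, the left side is at most
\[
e^\delta Mc_\delta\,e^{\theta n}
\Big(\sum_{j\ge0}e^{(\delta-\theta)j}+\sum_{j\ge1}e^{(\theta-2\kappa)j}\Big)
\le\frac{2e^\delta Mc_\delta}{1-e^{-\delta}}\,e^{\theta n}.
\]

\begin{lem}\label{tube}
If an orbit segment satisfies $|y_k-x_k|\le\rho_\delta(x_k)$ for $a\le k\le0$, then for
$a\le n\le0$,
\[
|y_n-x_n|\le2\ell_\delta(x)e^{\kappa n}|y_0-x_0|+2\ell_\delta(x_a)e^{2\delta(n-a)}|y_a-x_a|.
\]
\end{lem}

\begin{proof}
We may assume $y_a\ne x_a$. Call the right side $2w_n$, and let $t=\max_n|v_n|/w_n$. The first
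two terms of \eqref{vc} have total norm at most $w_n$. Since
$|R_k(v_k)|\le M\rho_\delta(x_k)tw_k$, the sum has norm at most $tw_n/2$, by \eqref{kernel}
with $\theta=\kappa$ and $\theta=2\delta$. Thus $t\le1+t/2$.
\end{proof}

For $y,z\in\Xc$ let
\[
D(y,z)=\sup_{n\le0}e^{-\kappa n}|y_n-z_n|\in[0,\infty].
\]
This is a metric, except that it may be infinite. From
$D(fy,fz)=\max\{|fy-fz|,e^\kappa D(y,z)\}$ we see that $f$ is a homeomorphism of $(\Xc,D)$ and
that
\begin{equation}\label{contract}
D(f^{-1}y,f^{-1}z)\le e^{-\kappa}D(y,z).
\end{equation}
We write $\ell,\rho$ for $\ell_{\kappa/4},\rho_{\kappa/4}$.

\begin{lem}\label{char}
{\rm(a)} If $D(x,y)\le\rho(x)$, then $D(x,y)\le2\ell(x)|x-y|$.

{\rm(b)} $W^u(x)=\{y\in\Xc:D(x,y)<\infty\}$.
\end{lem}

\begin{proof}
In (a) we have $|y_k-x_k|\le e^{\kappa k}\rho(x)\le\rho(x_k)$ for $k\le0$. Let $a\to-\infty$ in
Lemma~\ref{tube}; the last term is $O(e^{(3\delta-\kappa)|a|})$ and so tends to $0$.

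For (b), suppose $|y_k-x_k|\le Ce^{\epsilon k}$ for $k\le0$, and choose $\delta\le\epsilon/4$.
Then $|y_k-x_k|\le\rho_\delta(x_k)$ for all $k$ up to some $k_0$. The same passage to the
limit, based at $x_{k_0}$, gives $D(x_{k_0},y_{k_0})<\infty$, hence $D(x,y)<\infty$. The other
inclusion is clear.
\end{proof}

\subsection{Local and global unstable manifolds}

Let $\Wl(x)=\{y\in\Xc:D(x,y)<\rho(x)/4\}$.

\begin{lem}\label{local}
$\Wl(x)$ is the image of a $C^1$ embedding $\psi_x$ of an open set $\Omega_x\subset\R^m$, with
the following properties.
\begin{itemize}
\item[(a)] $\psi_x$ is a homeomorphism onto $(\Wl(x),D)$, and closed $D$-balls about $x$ of
radius less than $\rho(x)/4$ are compact.
\item[(b)] $\|(d\psi_x)_u-L_x\|\le C\ell(x)^2D(x,\psi_xu)$, with $C$ independent of $x$.
\item[(c)] Each point of the backward orbit of $\psi_xu$, and its derivative in $u$, is a
measurable function of $(x,u)$.
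\end{itemize}
\end{lem}

\begin{proof}
We work in the Banach space of sequences $v=(v_n)_{n\le0}$ with
$\|v\|=\sup_ne^{-\kappa n}|v_n|<\infty$. For $u\in\R^m$ and $\|v\|\le\rho(x)$ put
\[
(Hu)_n=df^n_xL_xu,\qquad N(v)_n=\sum_{k<0}G(n,k+1)R_k(v_k).
\]
Then $\|H\|\le2m\ell(x)$. Since $|v_k|\le\rho(x_k)\|v\|/\rho(x)$, estimate \eqref{kernel} with
$\theta=\kappa$ shows that $N$ is differentiable, with $N(0)=0$, $dN_0=0$ and
$\|dN_v-dN_{v'}\|\le\|v-v'\|/(2\rho(x))$. In particular $\|dN_v\|\le\frac12$.

The sequence $(x_n+v_n)$ is a backward orbit if and only if
\begin{equation}\label{fixed}
v=Hu+N(v)\quad\text{for some }u,
\end{equation}
and then $L_xu=\pi_xv_0$. Indeed, \eqref{fixed} follows from \eqref{vc} as $a\to-\infty$. The
converse holds because $G(n+1,j)-df_{x_n}G(n,j)$ is the identity if $j=n+1$ and zero otherwise.

When $\|Hu\|<\rho(x)/2$, the right side of \eqref{fixed} is a contraction of the ball
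$\{\|v\|\le\rho(x)\}$ into itself. Its fixed point $v(u)$ satisfies $\|v(u)\|\le2\|Hu\|$, and
it is $C^1$ in $u$, with derivative $(1-dN_{v(u)})^{-1}H$. Put $\psi_xu=x+v(u)_0$ on
\[
\Omega_x=\{u:\|Hu\|<\rho(x)/2,\ \|v(u)\|<\rho(x)/4\}.
\]
This is an embedding, since $\pi_x(\psi_xu-x)=L_xu$. Every solution of \eqref{fixed} has
$\|Hu\|\le\frac32\|v\|$. Hence the image is all of $\Wl(x)$, and the closed balls in (a)
correspond to compact subsets of $\Omega_x$. As $D(\psi_xu,\psi_xu')=\|v(u)-v(u')\|$, (a)
follows. For (b),
\[
\|(1-dN_v)^{-1}H-H\|\le2\|dN_v\|\,\|H\|\le2m\ell(x)\|v\|/\rho(x).
\]
For (c), $v(u)$ is the limit of the iterates of the contraction started at $0$. Their
coordinates are obtained from $u$ and the measurable data $x_k$, $L_x$, $G(n,k)$ by continuous
operations and limits. Derivatives are limits of difference quotients.
\end{proof}

By \eqref{contract}, Lemma~\ref{char}(b) and the slow variation of $\rho$, the set $W^u(x)$ is
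the increasing union of the $D$-open sets $f^n\Wl(x_{-n})$. These are parametrized by the
injective immersions $f^n\circ\psi_{x_{-n}}$. Thus $(W^u(x),D)$ is a separable $m$-dimensional
$C^1$ manifold, immersed in $\Bc$ by the inclusion and tangent to $E^u_x$ at $x$. Section 2
gives a measure $\nu$ and a function $J$ on it, which depend on the leaf but not on the base
point $x$.

\subsection{Densities on unstable manifolds}

\begin{lem}\label{dist}
For a.e.\ $x$, the product $\Delta(x,z)=\prod_{n\ge1}J(x_{-n})/J(z_{-n})$ converges to a
positive continuous function of $z\in W^u(x)$.
\end{lem}

\begin{proof}
Let $z$ range over a $D$-bounded subset of $W^u(x)$. For large $n$ we have
$z_{-n}\in\Wl(x_{-n})$. By Lemma~\ref{local}(b), the tangent space at $z_{-n}$ is the image of
a map $T_n$ with
\[
\|T_n-L_{x_{-n}}\|=O(\ell(x_{-n})^2e^{-\kappa n})=O(e^{-\kappa n/2}).
\]
Also $\|df_{z_{-n}}-df_{x_{-n}}\|=O(e^{-\kappa n})$. So Lemma~\ref{vol}(b),(c) gives
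$|J(z_{-n})-J(x_{-n})|=O(e^{-\kappa n/2})$, uniformly in $z$. Since $\log J$ is integrable,
$J(x_{-n})\ge e^{-\kappa n/4}$ for large $n$. The factors therefore tend to $1$ uniformly and
exponentially fast.
\end{proof}

Let $\sigma_x$ be the measure $\Delta(x,\cdot)\,\nu$ on $W^u(x)$. For typical $x,x'$ on the
same leaf, and Borel $E\subset W^u(x)$, the definitions give
\begin{equation}\label{cov}
\sigma_{x'}=\Delta(x',x)\,\sigma_x,\qquad\sigma_{fx}(fE)=J(x)\,\sigma_x(E).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparation II: An Increasing Partition}

By Lemma~\ref{dim} there is a compact set $K$ of typical points, with $\mu(K)>0$, such that
\begin{itemize}
\item[(K1)] for some $C,\beta$ and all $t\le1$, $K$ can be partitioned into at most
$Ct^{-\beta}$ Borel sets of diameter $\le t$;
\item[(K2)] each of the countably many functions $\ell_\delta$ is bounded on $K$.
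\end{itemize}
Choose $s>0$ with $\rho\ge20s$ on $K$, and then shrink $K$ so that $2\ell\cdot\diam K\le s$ on
$K$. By Lemma~\ref{char}(a),
\begin{equation}\label{gap}
\text{for }x,x'\in K,\quad\text{either }D(x,x')\le s\quad\text{or }D(x,x')>20s.
\end{equation}
{\it Until Sect.~6.4, $\mu$ is replaced by its normalized restriction to
$\bigcup_{n\in\Z}f^nK$.} Almost every orbit then visits $K$ infinitely often in both time
directions.

Give $\Xc$ the topology of coordinatewise convergence of backward orbits. On $\As$ this is the
norm topology. The function $D$ is lower semicontinuous on $\Xc\times\Xc$, so by compactness
of $K$,
\[
\varphi(z)=\min\{s,\ \inf_{x\in K}D(x,z)\}
\]
is lower semicontinuous on $\Xc$. It is also $1$-Lipschitz for $D$. Since the logarithm is
locally integrable, Fubini's theorem provides $r\in(0,s)$ with
\begin{equation}\label{radius}
\log|\varphi-r|\in L^1(\mu).
\end{equation}

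Let $S=\{\varphi\le r\}$, a closed set containing $K$. By \eqref{gap}, two points of $S$ are at
$D$-distance either at most $3s$ or more than $18s$. Hence
\[
y\sim z\iff D(y,z)\le3s
\]
is a closed equivalence relation on $S$. Let $\xi$ be the partition of $\Xc$ into the classes
of $\sim$ and the set $\Xc\setminus S$, and let
\[
\eta=\bigvee_{n\ge0}f^n\xi .
\]
Then $\eta\le f^{-1}\eta$, and the relation $z\in\eta(y)$ is Borel in $\Xc\times\Xc$.

The quotient of a compact metric space by a closed equivalence relation is compact and
metrizable. Let $Y$ be $(S\cap\As)/\!\sim$ together with an isolated point $*$, and let
$\tau_0:\As\to Y$ be the quotient map on $S\cap\As$ and $*$ elsewhere. On $\As$, the atoms of
$\eta$ are the fibers of the Borel map
\[
\tau:\As\to Y^{\N},\qquad\tau(x)=(\tau_0(x_{-n}))_{n\ge0},
\]
so $\eta$ is a measurable partition for $\mu$.

\begin{lem}\label{eta}
For a.e.\ $x$:
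\begin{itemize}
\item[(a)] $\eta(x)$ is a relatively compact neighborhood of $x$ in $W^u(x)$;
\item[(b)] the diameter of $(f^{-n}\eta)(x)$ tends to $0$ as $n\to\infty$.
\end{itemize}
Moreover $V(x)=\sigma_x(\eta(x))$ is positive, finite and measurable.
\end{lem}

\begin{proof}
(a) If $n\ge0$ and $x_{-n}\in K$, then $f^{-n}(\eta(x))$ lies in the closed $D$-ball of radius
$3s$ about $x_{-n}$, which is compact by Lemma~\ref{local}(a).

Next, \eqref{radius} and Lemma~\ref{cob} show that
$\epsilon(x)=\inf_{n\ge0}e^{\kappa n}|\varphi(x_{-n})-r|$ is positive a.e. Suppose
$D(x,z)<\epsilon(x)$. By \eqref{contract}, for every $n\ge0$,
\[
|\varphi(z_{-n})-\varphi(x_{-n})|\le D(x_{-n},z_{-n})<|\varphi(x_{-n})-r|<s.
\]
So $x_{-n}$ and $z_{-n}$ are either both outside $S$, or both in $S$ and equivalent. Thus
$z\in\eta(x)$.

(b) If $0\le k\le n$ and $x_k\in K$, then $(f^{-n}\eta)(x)\subset f^{-k}(\eta(x_k))$, which has
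$D$-diameter at most $3se^{-\kappa k}$.

By (a) and Lemma~\ref{dist}, $0<V<\infty$. On the set where $x_{-n}\in K$, write $V(x)$ as an
integral over $\Omega_{x_{-n}}$ by means of $f^n\circ\psi_{x_{-n}}$. The integrand is jointly
measurable by Lemma~\ref{local}(c), so $V$ is measurable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{SRB Measures and the Entropy Formula}

\subsection{Equivalent definitions}

This subsection applies to any $\mu$ with $\lambda_1>0$ a.e. Call a measurable partition of a
Borel set of positive measure a {\it $u$-partition} if, after a null set is removed, each atom
lies in an unstable manifold and each unstable manifold contains at most countably many atoms.
Disjoint open subsets of a separable manifold are countable in number. So partitions
subordinate to $W^u$ in the sense of \cite{LS,LY} are $u$-partitions, and so are $\eta$ and the
partitions of the stacks of \cite{BY} into leaves.

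\begin{defn}
$\mu$ is an {\it SRB measure} if $\lambda_1>0$ a.e.\ and, for every $u$-partition, almost all
conditional measures of $\mu$ are absolutely continuous with respect to $\nu$.
\end{defn}

\begin{lem}\label{equiv}
It suffices to check this for one countable family of $u$-partitions whose domains cover
almost every point.
\end{lem}

\begin{proof}
Let $\zeta$ be any $u$-partition and $\zeta'$ a member of the family. On their common domain,
$\zeta\vee\zeta'$ cuts each atom of $\zeta$ or $\zeta'$ into countably many pieces. Its
conditional measures are therefore normalized restrictions both of those of $\zeta$ and of
those of $\zeta'$. Letting $\zeta'$ vary, we see that almost every conditional measure of
$\zeta$ is a countable sum of absolutely continuous measures.
\end{proof}

In particular the definition agrees with those in \cite{BY}, which test either stacks or
subordinate partitions.

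\subsection{Entropy along unstable manifolds}

Let $\mu_x$ be the conditional measure of $\mu$ on $\eta(x)$, and let
$p_x=\sigma_x|_{\eta(x)}/V(x)$. By \eqref{cov}, $p_x$ depends only on the atom $\eta(x)$.

\begin{prop}\label{jensen}
We have $H(f^{-1}\eta|\eta)\le\int\chi\,d\mu$, and the following are equivalent:
{\rm(i)} equality holds; {\rm(ii)} $\mu_x=p_x$ a.e.; {\rm(iii)} $\mu_x\ll\nu$ a.e.
\end{prop}

\begin{proof}
Write $C_n(x)=(f^{-n}\eta)(x)$. By \eqref{cov},
\begin{equation}\label{pn}
p_x(C_n(x))=\frac{V(x_n)}{V(x)\,J(x)\cdots J(x_{n-1})}>0 .
\end{equation}
So, for a.e.\ $x$, the measure $\mu_x$ is carried by the countably many atoms of $f^{-n}\eta$
of positive $p_x$-measure. Hence
\[
q_n(x)=\mu_x(C_n(x))/p_x(C_n(x))
\]
is positive and finite a.e. The integral of $1/q_n$ against $\mu_x$ is a sum of $p_x$-measures
of disjoint sets, so $\int q_n^{-1}d\mu\le1$.

By \eqref{pn}, $0\le-\log p_x(C_1(x))=\log J(x)+\log V(x)-\log V(fx)$. Lemmas \ref{cob} and
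\ref{growth} show that this function has integral $\int\chi$. The function
$-\log\mu_x(C_1(x))$ has integral $H(f^{-1}\eta|\eta)$. Since $-\log q_1\le q_1^{-1}-1$, we get
the asserted inequality, and $\log q_1$ is integrable.

Invariance of $\mu$ gives $\mu_x(C_{n+1}(x))=\mu_x(C_1(x))\,\mu_{fx}(C_n(fx))$, and \eqref{pn}
gives the same rule for $p_x$. Thus $\log q_n=\sum_{k<n}\log q_1\circ f^k$, and
\begin{equation}\label{identity}
\int\log q_n\,d\mu=n\Big(\int\chi\,d\mu-H(f^{-1}\eta|\eta)\Big).
\end{equation}

(i)$\Rightarrow$(ii). By \eqref{identity}, the nonnegative function $q_n^{-1}-1+\log q_n$ has
integral $\le0$, so $q_n=1$ a.e. For a.e.\ $x$ and all $n$, the probabilities $\mu_x$ and $p_x$
therefore agree on the atoms of $f^{-n}\eta$ charged by $\mu_x$, and both are carried by these
atoms. For a bounded Lipschitz function $g$ on $\Bc$, Lemma~\ref{eta}(b) now gives
\[
\Big|\int g\,d\mu_x-\int g\,dp_x\Big|\le\int\operatorname{osc}(g,C_n(z))\,d\mu_x(z)\to0 .
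\]

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The atoms $C$ of $f^{-n}\eta$ with $\mu_x(C)>np_x(C)$ have total
$p_x$-measure at most $1/n$. As $\mu_x\ll p_x$, it follows that $\mu_x\{q_n>n\}\to0$, and so
$\mu\{q_n>n\}\to0$. The limit of the Birkhoff averages $\frac1n\log q_n$ is therefore $\le0$
a.e. Hence $\int\log q_1\,d\mu\le0$, and (i) follows from \eqref{identity}.
\end{proof}

\subsection{The partition carries all the entropy}

\begin{prop}\label{all}
$h_\mu(f)=H(f^{-1}\eta|\eta)$.
\end{prop}

\begin{proof}
For a finite partition $\Rc\le\eta$ we have $\bigvee_{i\ge0}f^i\Rc\le\eta$, so
$H(f^{-1}\Rc|\eta)\le h_\mu(f,\Rc)\le h_\mu(f)$. Letting $\Rc$ increase to $\eta$ gives
$H(f^{-1}\eta|\eta)\le h_\mu(f)$.

For the opposite inequality fix $\delta$. We will show that a coarse itinerary, together with
one fine measurement in the distant past, nearly determines the atom of $\eta$. All partitions
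below are partitions of $\As$.

\medskip\noindent
{\bf (A) The two partitions.}
Let $\bar\ell=\sup_K\ell_\delta$ and $c=\min\{c_\delta,s\}$. Let $K_t\subset K$ be the set with
first return time $t$ to $K$; by Kac's formula, $\sum_tt\mu(K_t)=1$. Using (K1), cut $K_t$ into
at most $e^{C't}$ cells of diameter at most $c(Me^\delta)^{-t}/\bar\ell$. These cells and the
rest of $\As$ form a partition $\Pc$. It has finite entropy, because
$-p\log p\le tp+e^{-t}$ for $p=\mu(K_t)$. If $x\in K_t$ and $y\in\Pc(x)$, then
\begin{equation}\label{shadow}
|y_k-x_k|\le M^k|y-x|\le c/\ell_\delta(x_k)\qquad\text{for }0\le k<t .
\end{equation}
Let $\Qc$ be any partition of finite entropy that refines $\Pc$ and
$\{S\cap\As,\ \As\setminus S\}$. Write $\Qc_a^b=\bigvee_{k=a}^bf^{-k}\Qc$.

Next cut $K$ into at most $Ce^{3\beta\delta n}$ cells of diameter at most $e^{-3\delta n}$. Let
$\Zc_n$ be the partition that records the least $t\ge0$ with $x_t\in K$, and the cell
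containing $x_t$, provided that $t\le n$. All other points form one atom. Then
\begin{equation}\label{cheap}
H(\Zc_n)\le3\beta\delta n+O(\log n).
\end{equation}
For $j\le n$, put $\Gc_{j,n}=f^j\Zc_n\vee\Qc_{-j}^0$. In (B), limits are taken along an
arbitrary sequence of pairs $(j,n)$ with $n\ge j\to\infty$.

\medskip\noindent
{\bf (B) For every partition $\alpha$ of finite entropy,
$\limsup H(\alpha|\Gc_{j,n})\le H(\alpha|\eta)$.}
Fix a typical $x$, and let $a$ be the earliest time in $[-j,0]$ with $x_a\in K$. It exists for
large $j$, and $a\to-\infty$ as $j\to\infty$. Let $y\in\Gc_{j,n}(x)$. By the definition of
$\Zc_n$ we have $|y_a-x_a|\le e^{3\delta a}$. Applying \eqref{shadow} at each visit to $K$, we
have $|y_k-x_k|\le c/\ell_\delta(x_k)$ for $a\le k\le0$. Lemma~\ref{tube} now gives
\[
|y_k-x_k|\le2se^{\kappa k}+2\bar\ell e^{\delta a},\qquad a\le k\le0 .
\]
Hence, if points $y^{(j)}\in\Gc_{j,n}(x)$ converge to $y$, then $D(x,y)\le2s$.

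Fix $k\le0$. Once $j\ge|k|$, the point $y^{(j)}_k$ is in $S$ exactly when $x_k$ is. If
$x_k\notin S$, both are sent to $*$ by $\tau_0$. If $x_k\in S$, then $y_k\in S$ and
$y_k\sim x_k$, so $\tau_0(y^{(j)}_k)\to\tau_0(y_k)=\tau_0(x_k)$. As $\As$ is compact, this
proves that the sets $\tau(\Gc_{j,n}(x))$ shrink to the point $\tau(x)$.

It follows that $E(g\circ\tau\,|\,\Gc_{j,n})\to g\circ\tau$ a.e.\ and in $L^1$, for every
continuous $g$ on $Y^\N$. Continuous functions are dense in $L^1(\tau_*\mu)$, so the $L^1$
convergence holds for every integrable $\eta$-measurable function. In particular
$H(\Rc|\Gc_{j,n})\to0$ for every finite $\Rc\le\eta$. The claim follows from
$H(\alpha|\Gc_{j,n})\le H(\alpha|\Rc)+H(\Rc|\Gc_{j,n})$ on letting $\Rc$ increase to $\eta$.

\medskip\noindent
{\bf (C) The chain rule.}
Fix $p\ge1$ and let $n$ be a multiple of $p$. By the chain rule and invariance,
\[
H(\Qc_0^n)\le H(\Zc_n)+H(\Qc)+\sum_{0\le i<n/p}H(\Qc_1^p\,|\,\Gc_{ip,n}).
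\]
Each term of the sum is at most $pH(\Qc)$. Divide by $n$ and use \eqref{cheap} and (B) to get
\[
h_\mu(f,\Qc)\le3\beta\delta+\tfrac1pH(\Qc_1^p|\eta).
\]
Moreover
\[
H(\Qc_1^p|\eta)\le H(f^{-p}\eta|\eta)+H(\Qc_1^p|f^{-p}\eta)
\le pH(f^{-1}\eta|\eta)+\sum_{k=0}^{p-1}H(\Qc|f^{-k}\eta).
\]
The last sum is $o(p)$, since $f^{-k}\eta$ increases to the partition into points by
Lemma~\ref{eta}(b). Thus $h_\mu(f,\Qc)\le3\beta\delta+H(f^{-1}\eta|\eta)$. Take the supremum
over $\Qc$, and then let $\delta\to0$; neither $\beta$ nor $\eta$ depends on $\delta$.
\end{proof}

\subsection{Proofs of Theorems 1 and 2}

We now drop the assumptions made in Sect.~3.2 and Section 5, and suppose only (H1)--(H3) and
$\lambda_1>0$ a.e. Every invariant set of positive measure contains another on which $\dim E^u$
is constant and the positive exponents are bounded away from $0$. That set in turn contains
the orbit of a set $K$ as in Section 5. By exhaustion, we can write $\mu=\sum_ia_i\mu^i$ with
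countably many $a_i>0$, where the $\mu^i$ are the normalized restrictions of $\mu$ to disjoint
invariant sets, and Propositions \ref{jensen} and \ref{all} apply to each $\mu^i$. Therefore
\[
h_{\mu^i}(f)\le\int\chi\,d\mu^i<\infty ,
\]
with equality if and only if the conditional measures of $\mu^i$ on its partition $\eta^i$ are
absolutely continuous. By Lemma~\ref{equiv}, $\mu$ is an SRB measure if and only if equality
holds for every $i$. Finally,
\[
h_\mu(f)=\sum_ia_ih_{\mu^i}(f),\qquad\int\chi\,d\mu=\sum_ia_i\int\chi\,d\mu^i .
\]
If $\mu$ is an SRB measure, these sums agree term by term, which proves Theorem 1. If the sums
are equal and finite, then equality holds in each term, which proves Theorem 2. \qed

\medskip
The proof also identifies the conditional measures of an SRB measure. By
Proposition~\ref{jensen}(ii), their densities on the atoms of $\eta^i$ are proportional to
$\prod_{n\ge1}J(x_{-n})/J(z_{-n})$.

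\end{document}
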